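# Metric Reasoning About λ-Terms Under Bounded Copying: The Hybrid Argument Is Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** A context holding $k$ copies of a probabilistic program can separate two programs at context distance $\varepsilon$ by at most $k\varepsilon$. For first-order programs the sharper bound $1-(1-\varepsilon)^k$ holds, as it does for distributions and processes. We prove that at second order the linear bound is the only constraint. Every finite metric space with dyadic distances at most $1$ embeds isometrically into an affine probabilistic λ-calculus with booleans, in such a way that the functions observable with $k$ copies are exactly the dyadic $k$-Lipschitz functions. The reason is that pure affine terms can carry out secure multiparty computation against arbitrary contexts. The phenomenon persists at polynomial size: there are programs at distance $1/n$ which $n$ copies separate with certainty, and the XOR lemma fails completely.

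## 1 Introduction

Randomised programs that are meant to be interchangeable are seldom exactly equivalent. A sampler may be slightly biased, or a cryptographic scheme may fail with small probability. What one can hope for is that no environment notices much of a difference. For higher-order programs, Crubillé and Dal Lago [10] made this precise through the *context distance*
$$\delta(M,N)=\sup_C\ \bigl|\mathrm{cv}(C[M])-\mathrm{cv}(C[N])\bigr|,$$
where $\mathrm{cv}$ is the probability of convergence and $C$ uses its argument at most once. If copying is unrestricted, contexts amplify differences, often all the way to $1$ [11].

Cryptography lives between these extremes. The main challenge left open in [10] is to handle environments with a *bounded* number of copies, possibly polynomial in a security parameter. Write $\delta_k$ for the distance achieved with $k$ copies. It is an affine distance between $k$-tuples, but the ways in which the components can interact multiply quickly with $k$. Compositional reasoning therefore needs laws that derive information about $k$ copies from information about one.

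One such law is the *hybrid argument*, which replaces the copies one at a time:
$$\delta_k\le\min(1,k\delta).$$
It is the law behind graded type systems, and it looks wasteful. Distributions, processes and interactive systems all obey the *product law*
$$\delta_k\le 1-(1-\delta)^k,$$
so that finitely many imperfect tests never add up to a perfect one. The two examples worked out in [10], with distances $1-(1-\frac12)^2$ and $1-\prod_i(1-2^{-i})$, have the same shape. Which laws hold for λ-terms in general?

### Contributions

We answer this question for the simply typed affine calculus with fair choice, pairs and booleans. At first order the product law holds (Section 4). At second order, *the hybrid argument is complete*.

More precisely, every finite metric space $(X,d)$ with dyadic distances at most $1$ has an embedding $e$ into second-order programs such that
$$\delta_k(e(x),e(y))=\min(1,\,k\cdot d(x,y))\qquad\text{for all }k.$$
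Moreover, a function $X\to[0,1]$ is observable with $k$ copies if and only if it is dyadic and $k$-Lipschitz (Theorem 4). Reading a bounded exponential as the scaling of a metric, and a tensor as a sum of metrics, thus describes exactly what contexts can do to these programs.

This follows from a stronger statement (Theorem 3). For any randomised function $F$ of $k$ secrets, each secret can be wrapped in a program so that a context holding all $k$ programs computes $F$. Yet one program alone reveals, up to an arbitrarily small error, no more than one evaluation of $F$. The construction is in Section 5 and needs no cryptographic assumption. Programs and contexts can be taken of polynomial size whenever $F$ has a polynomial-size circuit (Theorem 5).

### Related Work

Scaling by the number of uses goes back to Reed and Pierce [23]. Its soundness has been proved denotationally [3] and, for effectful programs, coinductively [16]. Such metrics are compared with observational ones in [13]. With real numbers as observables, tightness is immediate, since a context can add them. Here only a probability is observed, and we know of no earlier completeness result in this setting.

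Unrestricted copying is studied in [11], and Ehrhard [15] limits amplification by taming contexts. Cappai and Dal Lago [7] relate linear contexts to computational indistinguishability. The calculus of [12] has polynomially bounded copying, but also references, whereas our construction relies on purity.

The product law is known for process calculi [17] and for computationally indistinguishable distributions [19]. For interactive systems it follows from the coupling theorem of Lanzenberger and Maurer [21]. Section 4 adapts that fact to λ-terms. Perfect discrimination from finitely many imperfect copies is known for quantum operations [1].

Several of our ingredients come from cryptography:

- Isolated agents [6] and one-time tokens [18] can replace computational assumptions.
- Under computational assumptions, a protocol can be embedded in a primitive to defeat hardness amplification [5, 14, 4].
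- Our protocol combines one-time truth tables [20], cut-and-choose as in covert security [2], and algebraic manipulation detection codes [9].

What is new is that pure affine λ-terms support such a protocol, and that it yields an exact description of context distance. We prove the properties of these ingredients that we need.

## 2 The Anatomy of Accumulation

A small example shows how the product law can fail. All arithmetic in this section is modulo $2$. For a bit $w$, consider two programs.

- The *tester* $T_w$ takes two functions $f,g$ on bits. It draws a bit $x$, puts $y=x+w$, and returns $f(x)+g(y)+xy+w$.
- The *box* $B_w$ draws bits $a,c$, puts $b=a+w+1$, and returns the pair $\langle\lambda x.\,c+ax+ab,\ \lambda y.\,c+by\rangle$.

For the functions in the box, $f(x)+g(y)+xy=(x+b)(y+a)$. This is $0$ when $x+y=w$, and a fair coin otherwise. The first answer a context obtains from a box is masked by $c$, so $\delta(B_0,B_1)=\frac12$.

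To separate $T_0$ from $T_1$ by more than $\frac12$, a context would need total deterministic $f,g$ making $f(x)+g(y)+xy$ constant. This is impossible, because the four values of that expression sum to $1$. (This is the argument behind the CHSH inequality [8].) Hence $\delta(T_0,T_1)\le\frac12$.

The product law would bound the joint distance by $\frac34$. But $T_wB_w$ returns $w$ with certainty.

Two features of the calculus are at work. Since the language is *pure*, the functions passed to the tester cannot tell each other, or their creator, what they have seen. Since it is *affine*, the functions in the box can be tried only once. So a program can consult its environment in private, and can offer it a one-time choice. We shall use these two abilities to let $k$ programs compute on hidden data.

## 3 Preliminaries

### 3.1 An Affine Calculus with Booleans

Types and terms are given by
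$$\sigma::=\mathsf{bool}\mid\sigma\otimes\sigma\mid\sigma\multimap\sigma,$$
$$\begin{aligned}M::={}&x\mid\lambda x.M\mid MM\mid M\oplus M\mid\Omega\mid\langle M,M\rangle\mid\mathsf{let}\ \langle x,y\rangle=M\ \mathsf{in}\ M\\&\mid\mathsf{tt}\mid\mathsf{ff}\mid\mathsf{if}\ M\ \mathsf{then}\ M\ \mathsf{else}\ M.\end{aligned}$$
Typing is simple and affine. A variable may go unused, and different subterms use disjoint sets of variables, except that the two branches of a choice or of a conditional share theirs.

A *program* is a closed typed term. Values are booleans, abstractions and pairs of values. Evaluation is weak call-by-value, $\oplus$ is a fair choice, and $\Omega$ diverges. Reduction preserves typing. It also decreases size, if a branching is measured by its larger branch. Evaluation trees are therefore finite, and all probabilities are dyadic.

The *order* of $\mathsf{bool}$ is $0$, that of $\sigma\otimes\tau$ is $\max(\mathrm{ord}\,\sigma,\mathrm{ord}\,\tau)$, and that of $\sigma\multimap\tau$ is $\max(\mathrm{ord}\,\sigma+1,\mathrm{ord}\,\tau)$. Types of order $0$ are *ground*. For a program $M$ of ground type $O$, we write $[\![M]\!]$ for its distribution of *outcomes* in $O\cup\{\bot\}$, where $\bot$ is divergence. Total variation distance is written $\mathrm{tv}$.

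Conditionals can copy ground values, so a Boolean circuit with fair coins can be written as a term of polynomial size. We code finite sets by ground types, reading unused bit patterns as a default element. Conditional swaps let a term permute a tuple of functions under the control of ground data.

### 3.2 Context Distance with Copies

A *$k$-context* is a typed term $C$ with free variables among $x_1,\dots,x_k$. Substituting programs for these variables gives $C[M_1,\dots,M_k]$. We may assume that $C$ has ground type, by passing to $(\lambda z.\mathsf{tt})\,C$.

**Definition 1.** For tuples of programs of matching types,
$$\delta(\vec M;\vec N)=\sup_C\ \bigl|\mathrm{cv}(C[\vec M])-\mathrm{cv}(C[\vec N])\bigr|.$$
We write $\delta(M,N)$ when $k=1$, and $\delta_k(M,N)$ for $\delta(M,\dots,M;N,\dots,N)$ with $k$ copies on each side.

**Lemma 1 (Hybrid Argument).** $\delta(\vec M;\vec N)\le\min\bigl(1,\sum_i\delta(M_i,N_i)\bigr)$.

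*Proof.* Replace $M_i$ by $N_i$ one index at a time. A $k$-context with all variables but one filled is a $1$-context. ∎

### 3.3 Contexts as Strategies

We can evaluate $C[\vec M]$ while keeping the code of the $M_i$ hidden. A *handle* is a constant standing for a closed abstraction. It counts as a value and is typed like an affine variable.

Initially $x_i$ is replaced by $\mathsf h_i\,\mathsf{tt}$, where $\mathsf h_i$ stands for $\lambda z.M_i$. When evaluation reaches a *call* $\mathsf h\,W$ with $W$ a value, we run the hidden function on $W$ and replace each function component of the result by a fresh handle. The boolean components form the *answer*. This is ordinary evaluation with some values abbreviated.

A *strategy* is a finite decision tree whose inner nodes are calls, whose edges are answers, and whose leaves are outcomes. No handle is called twice on a branch.

**Lemma 2.**

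1. Once called, a handle occurs neither in the argument of the call nor in the rest of the term.
2. As long as the arguments of calls contain no handles, a context behaves as a convex combination of strategies which does not depend on $\vec M$.
3. If the types of the $M_i$ have order at most $1$, every strategy is implemented by a context.

*Proof.* (1) Typing is preserved. In a term $E[\mathsf h\,W]$, with $E$ an evaluation context, the three parts use disjoint sets of variables.

(2) Between two calls, reduction depends only on the code of $C$, its coins, and the answers received so far. Fix the boundedly many coins of $C$ in advance.

(3) All arguments are ground. Translate the tree into nested conditionals, whose branches may share handles. ∎

## 4 The First-Order Case

**Theorem 1.** If all the types involved have order at most $1$, then
$$\delta(\vec M;\vec N)\le1-\prod_i\bigl(1-\delta(M_i,N_i)\bigr).$$

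*Proof.* All calls have ground arguments, so Lemma 2 applies. A *history* $H$ of the $i$-th program is a sequence of calls and answers. Let $p_i(H)$ and $q_i(H)$ be the probabilities that $M_i$ and $N_i$ give these answers to these calls.

The *error* of a strategy started at $H$ is the sum of two probabilities: that $M_i$ produces $H$ and the run then diverges, and that $N_i$ produces $H$ and the run then converges. Let $v_i(H)$ be the least possible error. By Lemma 2(3), $v_i(\epsilon)\ge1-\delta(M_i,N_i)$ at the empty history.

A strategy may diverge at once, converge at once, or begin with a call $c$. Hence
$$v_i(H)\le p_i(H),\qquad v_i(H)\le q_i(H),\qquad v_i(H)\le\lambda_i(H,c)+\sum_av_i(Hca),$$
where $\lambda_i(H,c)=p_i(H)-\sum_ap_i(Hca)\ge0$ accounts for divergence during the call.

The $k$ programs use independent coins. A joint history with projections $H_1,\dots,H_k$ therefore has probability $\prod_ip_i(H_i)$ for $\vec M$ and $\prod_iq_i(H_i)$ for $\vec N$. We show by induction that a joint strategy started there has error at least $\prod_iv_i(H_i)$.

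For leaves, this follows from the first two inequalities. If the strategy begins with a call $c$ to the $i$-th program, its error is at least
$$\lambda_i(H_i,c)\prod_{j\ne i}p_j(H_j)+\sum_av_i(H_ica)\prod_{j\ne i}v_j(H_j)\ \ge\ \prod_jv_j(H_j).$$
At the empty history this gives $1-\mathrm{cv}(C[\vec M])+\mathrm{cv}(C[\vec N])\ge\prod_i(1-\delta(M_i,N_i))$. We conclude by symmetry. ∎

## 5 Computing on Hidden Data

Fix nontrivial finite abelian groups $G$ and $Y$ whose orders are powers of two, a function $\Phi:G\to Y$, and integers $k,m\ge1$. Put
$$L=km+1,\qquad\kappa=4|G|^2/m.$$
We define programs, called *parties*, each holding a secret in $G$. A context with $k$ parties will be able to compute $\Phi$ of the sum of their secrets.

### 5.1 Definition

A *table* is a value of type $\mathsf{Tab}=G\multimap Y$. It is *good* if it computes the total function $z\mapsto\Phi(z+r)+\nu$ for some $(r,\nu)\in G\times Y$, which we call a *description* of it. Otherwise it is *bad*. A *menu* is a finite family $\mathbf a=(\mathbf a_j)_{j\in J}$ of dyadic distributions on $G$.

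A party receives tables, keeps $m$ of them at random for testing, and passes on disguised versions of the others. If the tests succeed, it attaches its secret to one of the tables it passed on.

**Definition 2.** The program $\mathsf{Party}(\mathbf a)$ takes, in a single argument, an index $j\in J$, a number $\ell\in\{1,\dots,L-m\}$, and tables $\tau_1,\dots,\tau_L$. It behaves as follows.

1. It draws, independently:
   - a secret $a$ from $\mathbf a_j$;
   - a permutation $\pi$ of $\{1,\dots,\ell+m\}$;
   - uniform $s_t\in G$ and $\mu_t\in Y$ for $t\le\ell$;
   - uniform test points $p_1,\dots,p_m\in G$.
2. It returns a function $\mathsf{select}$, together with the tables
$$\tau'_t=\lambda z.\ \tau_{\pi(t)}(z+s_t)+\mu_t\qquad(t\le\ell),$$
padded with $\lambda z.0$ to length $L$. The $m$ tables $\tau_{\pi(\ell+l)}$, for $1\le l\le m$, are *kept*.
3. Given $t^*\le\ell$, the function $\mathsf{select}$ returns $\pi$, the pairs $(s_t,\mu_t)$ for all $t\ne t^*$, and a function $\mathsf{release}$.
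4. Given *claims* $(r_l,\nu_l)_{l\le m}$, the function $\mathsf{release}$ checks that
$$\tau_{\pi(\ell+l)}(p_l)=\Phi(p_l+r_l)+\nu_l\quad\text{for all }l.$$
If so it *succeeds* and returns $(a-s_{t^*},\mu_{t^*})$. Otherwise it returns $(0,0)$.

Fair coins cannot produce a uniform permutation. We only require each permutation to have between half and twice its uniform probability. The Fisher–Yates shuffle achieves this if each draw reduces a uniform $b$-bit number modulo the desired range, with $2^b\ge2L^2$. Indeed, there are at most $L$ draws, each with relative error at most $1/(2L)$.

Each table is used at most once, so the party is affine. It contains no $\Omega$. Its type has order $2$:
$$J\otimes[L]\otimes\mathsf{Tab}^L\ \multimap\ \mathsf{Tab}^L\otimes\Bigl([L]\multimap I\otimes\bigl((G\otimes Y)^m\multimap G\otimes Y\bigr)\Bigr),$$
where $[L]$ and $I$ are ground. Its size is polynomial in $k$, $m$, $|G|$, $\log|Y|$ and the size of a circuit sampling the menu.

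### 5.2 Correctness

**Lemma 3.** For all $j_1,\dots,j_k\in J$ and $z\in G$ there is a $k$-context $C$, of polynomial size, such that $[\![C[\mathsf{Party}(\mathbf a^1),\dots,\mathsf{Party}(\mathbf a^k)]]\!]$ is the law of $\Phi(z+a_1+\dots+a_k)$, with the $a_i$ drawn independently from $\mathbf a^i_{j_i}$.

*Proof.* Let $\ell_i=1+(k-i)m$, so that $\ell_0=L$ and $\ell_k=1$. The context writes down $L$ tables computing $\Phi$, which form level $0$. For $i=1,\dots,k$ it passes $j_i$, $\ell_i$ and the tables of level $i-1$ to the $i$-th party, obtaining the $\ell_i$ tables of level $i$.

It then puts $t_k=1$. For $i=k,\dots,1$ it calls the $i$-th $\mathsf{select}$ on $t_i$, learns $\pi_i$, and puts $t_{i-1}=\pi_i(t_i)$.

The context now knows a description of every table of level $i$ other than the $t_i$-th. At level $0$ the description is $(0,0)$. At level $i$, if $t\ne t_i$ then $\pi_i(t)\ne t_{i-1}$, and one adds the revealed $(s_t,\mu_t)$ to the description of table $\pi_i(t)$ of level $i-1$.

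The tables kept by party $i$ also have indices different from $t_{i-1}$. So the context can make correct claims, and every $\mathsf{release}$ succeeds. The $i$-th one returns $(u_i,\mu^i)$ with $u_i=a_i-s^i$, where $(s^i,\mu^i)$ is that party's pair for $t_i$.

The single table of level $k$ has description $(\sum_is^i,\sum_i\mu^i)$. The context applies it to $z+\sum_iu_i$ and subtracts $\sum_i\mu^i$. ∎

### 5.3 Privacy

A *query* is given by $j\in J$, $z\in G$ and a function $\psi$ from $Y$ to outcomes. It maps a menu $\mathbf a$ to the law of $\psi(\Phi(a+z))$, with $a$ drawn from $\mathbf a_j$.

**Theorem 2.** For every $1$-context $C$ there are weights $\alpha,\beta,\gamma\ge0$ with sum $1$, a convex combination $S$ of queries, and a distribution $K$, such that $\beta\le\kappa\gamma$ and, for every menu $\mathbf a$,
$$[\![C[\mathsf{Party}(\mathbf a)]]\!]=\alpha\,S(\mathbf a)+\beta\,B(\mathbf a)+\gamma\,K$$
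for some distribution $B(\mathbf a)$.

In words, a context can cheat with probability $\beta$ only by learning nothing with the much larger probability $\gamma$. This trade-off will give exact distances. The rest of the section proves the theorem.

#### Three Kinds of Runs

When the party is called, its handle is the only one in the term. By Lemma 2(1), the tables it receives contain no handles. All later calls have ground arguments.

The statement is stable under convex combinations, so by Lemma 2(2) we may treat a single strategy. If it never calls the party, take $\gamma=1$. Otherwise it fixes $j$, $\ell$ and the tables.

Each table is a closed value which is applied at most once. We may therefore sample its outcome at every point in advance, and fix that choice too. From now on, the $\tau_t$ are partial functions from $G$ to $Y$. Evaluating one where it is undefined makes the whole run diverge.

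A run is *silent* if no call to $\mathsf{release}$ succeeds. A run that is not silent is *good* or *bad* according to whether $\tau_{\pi(t^*)}$ is good or bad. The secret is used only in the answer of a successful $\mathsf{release}$. So neither the kind of a run nor the outcome of a silent run depends on $a$. Let $\alpha,\beta,\gamma$ be the probabilities of good, bad and silent runs.

#### Bad Runs

**Lemma 4.** $\beta\le2|G|/(m+1)$ and $\beta\le\kappa\gamma$.

*Proof.* Complete the tables by $0$ where they are undefined, and run the strategy against the completed tables until it calls $\mathsf{select}$. Let $\hat t$ be the argument of that call, or $1$ if there is none. Whenever the true run calls $\mathsf{select}$, it has $t^*=\hat t$.

Before that call, the strategy sees only answers of distinct tables. Each is either the constant of a padding table or is masked by its own $\mu_t$. Hence $\hat t$ is independent of $\pi$.

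Let $q=1-1/|G|$, and let $b'$ be the number of bad kept tables. The claims, if any are made, are determined by $\pi$ and the pairs $(s_t,\mu_t)$. They are therefore independent of the test points. A bad table disagrees with any claim at some point, possibly by being undefined there. So, given $\pi$ and the pairs, $\mathsf{release}$ succeeds with probability at most $q^{b'}$. Thus
$$\beta\le\mathbb E\bigl[\mathbf 1\{\tau_{\pi(\hat t)}\text{ is bad}\}\,q^{b'}\bigr],\qquad\gamma\ge\mathbb E\bigl[1-q^{b'}\bigr].$$

By independence we may fix $\hat t$. Suppose first that $\pi$ is uniform. Condition on the set of $m+1$ indices formed by $\pi(\hat t)$ and those of the kept tables. Then $\pi(\hat t)$ is uniform in that set. Let $b$ of these $m+1$ tables be bad. If $b=0$, both expectations vanish. If $b\ge1$, the first equals
$$\frac{b\,q^{b-1}}{m+1}\le\frac{1+q+\dots+q^{b-1}}{m+1}\le\frac{|G|}{m+1},$$
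and the second is at least
$$\frac{\Pr[b'\ge1]}{|G|}\ge\frac{m}{(m+1)|G|}.$$

The true law of $\pi$ changes each expectation by a factor of at most $2$. Writing $P$ for the probability that $b\ge1$ under a uniform $\pi$, we obtain
$$\beta\le\frac{2|G|}{m+1}\,P,\qquad\gamma\ge\frac{m}{2(m+1)|G|}\,P.$$
Both claims follow. ∎

#### Good Runs

**Lemma 5.** The good runs contribute $\alpha\,S(\mathbf a)$ to the distribution of outcomes, for a convex combination $S$ of queries.

*Proof.* Fix $t\le\ell$. Fix all the random choices other than $a$, $s_t$ and $\mu_t$, in such a way that $\tau_{\pi(t)}$ is good, with description $(r,\nu)$. Let $E$ be the event that $t$ is selected and $\mathsf{release}$ succeeds. Such events partition the good runs.

Within $E$, the values $a,s_t,\mu_t$ enter at most two answers. One is the answer $(u,\mu_t)$ of $\mathsf{release}$, where $u=a-s_t$. The other is the answer $y$ of $\tau'_t$, if it is called on some $z$. They are related by
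$$y=\Phi(a+z')+\nu+\mu_t,\qquad\text{where }z'=z-u+r.\tag{1}$$

Run the strategy until one of these two answers is due. If it stops earlier, or first selects another index, then $E$ is empty. This initial part of the run does not depend on $a$, $s_t$ or $\mu_t$.

Let $w$ be $y$ or $\mu_t$, whichever is due first. In both cases, for fixed $a$, the map $(s_t,\mu_t)\mapsto(u,w)$ is a bijection of $G\times Y$. Hence $(u,w)$ is uniform and independent of $a$.

Now fix $(u,w)$ as well. The run is then determined until the second of the two answers is due, unless it first leaves $E$. In particular, whether $E$ occurs does not depend on $a$, and on $E$ neither does $z'$. By (1), the second answer is a function of $\Phi(a+z')$. So on $E$ the outcome is $\psi(\Phi(a+z'))$ for a fixed $\psi$, which is constant if $\tau'_t$ is never called. Averaging over everything we fixed gives the result. ∎

**Proof of Theorem 2.** The silent runs contribute $\gamma K$, and the bad runs contribute $\beta B(\mathbf a)$. Apply Lemmas 4 and 5. ∎

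The argument also gives a simulator which does not depend on the strategy.

**Corollary 1.** For fixed $\ell$ and fixed partial functions $\tau_t$, there is an interactive procedure that makes at most one request of the form $z'\mapsto\Phi(a+z')$ and has the following property. For every $a$ and every strategy, replacing the party with secret $a$ by this procedure changes the outcome by at most $2|G|/(m+1)$ in total variation.

*Proof.* Run the party with secret $0$. In a good run, when the second of the two answers in (1) is due, request $\Phi(a+z')$ and use it in place of $\Phi(z')$. Silent runs are unaffected. Good runs are reproduced exactly, by the proof of Lemma 5. Lemma 4 bounds the rest. ∎

## 6 The Second-Order Case

### 6.1 Universality

Let $X$ be a finite set. Let $\mathcal F$ be a finite nonempty set of maps from $X^k$ to dyadic distributions on a ground type. The *sensitivity* of $\mathcal F$ is the pseudometric
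$$d_{\mathcal F}(x,y)=\max\ \mathrm{tv}\bigl(F(\dots,x,\dots),\,F(\dots,y,\dots)\bigr),$$
where the maximum ranges over $F\in\mathcal F$, a position, and common values of the other arguments. An *$\mathcal F$-query* fixes these data, maps $x$ to a sample of $F(\dots,x,\dots)$, and applies a fixed function to obtain an outcome.

**Theorem 3 (Universality).** For every $\eta>0$ there are $\Omega$-free programs $e(x)$, for $x\in X$, all of one second-order type, with the following properties.

1. For each $F\in\mathcal F$ there is a $k$-context $C$ with $[\![C[e(x_1),\dots,e(x_k)]]\!]=F(x_1,\dots,x_k)$ for all $\vec x$.
2. $\delta(e(x),e(y))=d_{\mathcal F}(x,y)$ for all $x,y$.
3. For each $1$-context $C$ there is a convex combination $S$ of $\mathcal F$-queries with $\mathrm{tv}([\![C[e(x)]]\!],S(x))\le\eta$ for all $x$.

A query to a party can shift its secret, so we first encode secrets in a way that detects shifts. The code is from [9]. For a finite field $\mathbb F$ of characteristic two, the *codewords* of $v\in\mathbb F$ are the triples
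$$\mathrm{Enc}(v,\xi)=(v,\ \xi,\ \xi^3+v\xi),\qquad\xi\in\mathbb F.$$

**Lemma 6.** For $v\in\mathbb F$, nonzero $\Delta\in\mathbb F^3$ and uniform $\xi$, the triple $\mathrm{Enc}(v,\xi)+\Delta$ is a codeword with probability at most $\theta=2/|\mathbb F|$.

*Proof.* It is a codeword exactly when
$$\Delta_2\,\xi^2+(\Delta_2^2+\Delta_1)\,\xi+(\Delta_2^3+v\Delta_2+\Delta_1\Delta_2+\Delta_3)=0.$$
The left side is a nonzero polynomial in $\xi$ of degree at most $2$. ∎

**Proof of Theorem 3.** Choose $\kappa_0>0$ no larger than $\eta$ and no larger than any positive value of $d_{\mathcal F}$. Choose $\mathbb F$ so large that $\theta\le\kappa_0(1-\theta)$ and that $X$ and $\mathcal F$ can be regarded as subsets of $\mathbb F$.

Write each $F(\vec x)$ as the law of $\varphi_F(\vec x,\rho)$, with $\rho$ uniform in a group $R=\mathbb Z_2^c$. Let $Y$ be the output type, with bitwise addition, and let
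$$G=\mathbb F\times(\mathbb F^3)^k\times R.$$
Put $\Phi(F,c_1,\dots,c_k,\rho)=\varphi_F(\vec x,\rho)$ if $F\in\mathcal F$ and each $c_i$ is a codeword of some $x_i\in X$. Put $\Phi=0$ otherwise. Choose $m$ so that $\kappa\le\kappa_0$.

Pick a representative $\bar x$ in each class of points at $d_{\mathcal F}$-distance $0$. Replacing arguments by their representatives does not change any $F$. Let $\mathbf a^x$ be the menu indexed by $i\in\{1,\dots,k\}$ whose $i$-th entry has a random codeword of $\bar x$ in slot $i$, a uniform element in $R$, and zeros elsewhere. Define
$$e(x)=\mathsf{Party}(\mathbf a^x).$$

Item 1 is Lemma 3, with $j_i=i$ and $z=(F,0,\dots,0)$. It gives $\delta(e(x),e(y))\ge d_{\mathcal F}(x,y)$, by filling the other positions with fixed programs and converging on the best event.

For the upper bound, consider a query $(i,z,\psi)$ to $\mathbf a^x$. There are two cases.

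- If $z$ is zero in slot $i$, then the function symbol and the other arguments are determined by $z$, and the component in $R$ is uniform. The query is an $\mathcal F$-query, possibly a constant one.
- Otherwise, by Lemma 6, $\Phi(a+z)=0$ with probability at least $1-\theta$. The result is a fixed distribution with weight $1-\theta$, plus some distribution with weight $\theta$.

Substituting into Theorem 2 and regrouping, every $1$-context satisfies
$$[\![C[e(x)]]\!]=\alpha'S'(x)+\beta'B'(x)+\gamma'K',\qquad\beta'\le\kappa_0\gamma'.$$
Here $S'$ is a convex combination of $\mathcal F$-queries, and neither the weights nor $K'$ depend on $x$. Item 3 follows, since $\beta'\le\eta$.

For item 2, let $d=d_{\mathcal F}(x,y)$. If $d=0$, then $e(x)$ and $e(y)$ are the same program. Otherwise $\kappa_0\le d$, and $C$ separates them by at most
$$\alpha'd+\beta'\le(\alpha'+\gamma')\,d\le d.\qquad∎$$

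### 6.2 Completeness

We can now state the main result.

**Theorem 4 (Completeness of the Hybrid Argument).** Let $(X,d)$ be a finite metric space with dyadic distances at most $1$, and let $n\ge1$. There are $\Omega$-free programs $e(x)$, all of one second-order type, with the following properties.

1. For every $k$ and all $\vec x,\vec y\in X^k$,
$$\delta\bigl(e(x_1),\dots,e(x_k);\,e(y_1),\dots,e(y_k)\bigr)=\min\Bigl(1,\sum_id(x_i,y_i)\Bigr).$$
2. Let $k_1,\dots,k_n\ge0$ and $f:X^n\to[0,1]$. There is a context which, given $k_i$ copies of $e(x_i)$ for each $i$, converges with probability $f(\vec x)$ for all $\vec x$, if and only if $f$ has dyadic values and
$$|f(\vec x)-f(\vec y)|\le\sum_ik_i\,d(x_i,y_i)\qquad\text{for all }\vec x,\vec y.$$

*Proof.* Let $D$ be a power of two such that $Dd$ is integer-valued. Let $\mathcal F$ consist of all maps $X^{nD}\to\{0,\frac1D,\dots,1\}$ that are non-expansive in each argument. We read a number as the coin with that bias.

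Then $d_{\mathcal F}=d$, because $\mathcal F$ contains the maps $\vec z\mapsto d(x,z_1)$. Take $e$ from Theorem 3. It is an isometry. Lemma 1 therefore gives the upper bound in item 1 and the necessity of the condition in item 2.

*Claim.* Let $r\le nD$. Every dyadic $F:X^r\to[0,1]$ that is non-expansive in each argument is the convergence probability of an $r$-context.

Add dummy arguments, to be filled with a fixed $e(x_0)$. Let $E$ be a power of two such that $EF$ is integer-valued. For $\zeta\in\{0,\frac1E,\dots,\frac{E-1}E\}$ put
$$F_\zeta=\lfloor DF+\zeta\rfloor/D.$$
Two reals that differ by at most an integer $N$ have floors that differ by at most $N$. Hence $F_\zeta\in\mathcal F$. The average of the $F_\zeta$ is $F$. The context draws $\zeta$, computes the coin $F_\zeta$ by Theorem 3(1), and converges if it gets $\mathsf{tt}$. This proves the claim.

For the lower bound in item 1, let $A$ be the set of positions with $x_i\ne y_i$, or any $D$ of them if there are more. Apply the claim to
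$$F(\vec z)=\min\Bigl(1,\sum_{i\in A}d(x_i,z_i)\Bigr).$$
It is $0$ at $\vec x$. At $\vec y$ it takes the required value, since nonzero distances are at least $1/D$.

For sufficiency in item 2, we may assume $k_i\le D$. Indeed, lowering a larger $k_i$ to $D$ preserves the condition on $f$, and extra copies can be discarded. Apply the claim to McShane's extension [22],
$$F\bigl((z_{il})_{i\le n,\,l\le k_i}\bigr)=\min\Bigl(1,\ \min_{\vec y\in X^n}\Bigl(f(\vec y)+\sum_{i,l}d(y_i,z_{il})\Bigr)\Bigr).$$
This map is dyadic and non-expansive in each argument. By the condition on $f$, it equals $f(\vec x)$ when $z_{il}=x_i$ for all $i,l$. ∎

Taking a space with two points gives the following.

**Corollary 2.** For every dyadic $\varepsilon\in(0,1]$ there are second-order programs $M,N$ with $\delta_k(M,N)=\min(1,k\varepsilon)$ for all $k$.

These programs have no common component, even up to context equivalence. Suppose they were equivalent to two programs that both behave as some $M'$ with probability $p>0$. Each copy is evaluated at most once, so we would have $\delta_k(M,N)\le1-p^k<1$ for every $k$. Thus, however small $\varepsilon$ is, no single coupling of equivalent programs proves a bound below $1$. For interactive systems, in contrast, a single coupling always proves the optimal bound [21].

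### 6.3 Examples

Let $n$ be a power of two, thought of as a security parameter. In both examples, $Y=\mathbb Z_2$ and $k=n$. For a bit $w$, the program $M_w$ is the party whose secret is $(w,\rho)$ with $\rho$ uniform. All programs and contexts have size polynomial in $n$.

#### Perfect Discrimination

Let $G=\mathbb Z_{2n}\times\mathbb Z_n$. For $0\le g<2n$ put $\|g\|=\min(g,2n-g)$, and let $\Phi(g,\rho)=1$ exactly when $\rho<\|g\|$. Take $m=4|G|^2n$, so that $\kappa=1/n$.

A query sees a coin of bias $\|w+g\|/n$ for some fixed $g$. By Theorem 2,
$$\delta(M_0,M_1)\le\alpha/n+\beta\le1/n.$$
By Lemma 3, a context with $n$ copies of $M_w$ computes $\Phi(nw,\rho)=w$. Hence
$$\delta(M_0,M_1)=1/n,\qquad\delta_n(M_0,M_1)=1.$$

#### Failure of the XOR Lemma

Let $G=\mathbb Z_2^2$, $\Phi(g,\rho)=g\rho$ and $m=128$, so that $\kappa=\frac12$. A query sees a coin of bias $0$ or $\frac12$, so $\delta(M_0,M_1)\le\frac12$ as above.

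Let $N_b$ draw uniform bits $w_1,\dots,w_n$ of parity $b$ and return $\langle M_{w_1},\dots,M_{w_n}\rangle$. If $M_0$ and $M_1$ were distributions, the distance between $N_0$ and $N_1$ would be at most $2^{-n}$ [24]. Here Lemma 3 computes $b\rho$ for a uniform bit $\rho$. So
$$\delta(N_0,N_1)\ge\tfrac12\qquad\text{for every }n.$$
The standard way of turning a constant distance into a negligible one has no effect.

### 6.4 On Polynomial Size

The programs of Theorem 3 can be exponentially large, because $G$ is. Using one party for each gate of a circuit avoids this, at the price of a small error in the distance.

**Theorem 5.** Let $X=\{0,1\}^b$, and let $F$ map $X^k$ to distributions on bits. Suppose $F$ is computed by a circuit with fair coins, of size $n$ including its inputs. For every $\eta>0$ there are second-order programs $e(x)$ and a $k$-context, all of size polynomial in $n$ and $1/\eta$, that satisfy items 1 and 3 of Theorem 3 for $\mathcal F=\{F\}$. In particular,
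$$d_{\mathcal F}(x,y)\le\delta(e(x),e(y))\le d_{\mathcal F}(x,y)+2\eta.$$

*Proof.* **Construction.** We may assume that the gates are inputs, coins and NANDs, and that each has a path to the output. Add a final *reading* gate fed by the output.

Pick $\mathsf{err}\in\mathbb F\setminus\{0,1\}$. Let $\mathrm{Dec}(c)$ be $v$ if $c$ is a codeword of $v\in\{0,1\}$, and $\mathsf{err}$ otherwise. Take $G=(\mathbb F^3)^3\times\mathbb F\times\mathbb Z_2$ and $Y=\mathbb F^3$. For each gate $g$ other than the reading gate, let
$$\Phi_g(c_1,c_2,\omega,\xi,\rho)=\mathrm{Enc}(v,\xi)-\omega.$$
Here $v$ is $\mathrm{Dec}(c_1)$ for an input gate and $\rho$ for a coin. For a NAND gate it is the NAND of $\mathrm{Dec}(c_1)$ and $\mathrm{Dec}(c_2)$, or $\mathsf{err}$ if either is $\mathsf{err}$. The function of the reading gate returns $\mathrm{Dec}(c_1)$, regarded as an element of $Y$.

The program $e(x)$ receives, in a single argument, a position $i$, a number $\ell$ and tables for all the gates. It draws uniform $\omega_g,\xi_g,\rho_g$ for each gate. It then runs a party for each $\Phi_g$, with secret
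$$a_g=(\omega_{g_1},\omega_{g_2},\omega_g,\xi_g,\rho_g),$$
where $g_1,g_2$ are the gates feeding $g$ and missing components are $0$. For an input gate belonging to the $i$-th argument, the first component is instead a random codeword of the corresponding bit of $x$.

**Correctness.** The context passes the tables along the $k$ programs. It then completes the procedure of Lemma 3 gate by gate, in topological order. At gate $g$ it uses the shift $(o_{g_1},o_{g_2},0,0,0)$, where $o_g$ denotes the result obtained at $g$. By induction, $o_g$ plus the sum of the $k$ masks $\omega_g$ is a codeword of the value of $g$. So the reading gate returns a sample of $F(\vec x)$.

**Privacy.** All the tables arrive in the first call, so they contain no handles. Condition on the secrets and replace the parties one at a time using Corollary 1, treating the others as part of the strategy. This costs at most $2(n+1)|G|/(m+1)$.

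What remains is a strategy, independent of $x$, which adaptively chooses at most one shift $z_g$ for each gate and receives $o_g=\Phi_g(a_g+z_g)$. Fix its coins, and append dummy requests so that it asks every gate.

Call a run *early* if the reading gate is not asked last. Consider the modified game in which the reading gate answers $\mathsf{err}$ in early runs. The two games coincide unless the run is early and the true value of the reading gate is not $\mathsf{err}$.

In the modified game, fix everything except the masks $\omega_g$ of the non-reading gates. A vector $o$ of answers of these gates determines all the shifts. It then determines the masks uniquely, in topological order. So $o$ is uniform, and independent of $x$ and of the remaining random choices.

Now fix $o$. On a wire from $g$ to $g'$, the gate $g'$ reads the codeword produced by $g$ plus the error
$$\Delta=(\text{the input component of }z_{g'})-(\text{the mask component of }z_g)-o_g.$$
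The codewords of the bits of $x$ are likewise read with errors, given by components of the shifts. All these errors are determined by $o$. There are two cases.

- *All errors vanish.* The other arguments of $F$ are decoded from the shifts. The true value of the reading gate is a sample of $F(\dots,x,\dots)$, or is $\mathsf{err}$ regardless of $x$.
- *Some error is nonzero.* Take one whose receiving gate is last in topological order. The randomness $\xi$ of the affected codeword is uniform and independent of the value encoded. By Lemma 6, the receiving gate decodes $\mathsf{err}$ with probability at least $1-\theta$. This value then propagates to the reading gate.

Finally, in an early run there is a wire whose receiving gate is asked before its producing gate $g$. On that wire, $o_g$ is uniform after both shifts have been chosen. There are at most $2n+1$ wires. So the probability that the run is early and all errors vanish is at most $(2n+1)/|\mathbb F|^3$.

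Consider the simulation that gives uniform answers to the non-reading gates. It answers the reading gate as in the first case if that gate is asked last and all errors vanish, and with $\mathsf{err}$ otherwise. This is a convex combination of $\mathcal F$-queries. Its total error is at most
$$\frac{2(n+1)|G|}{m+1}+\frac2{|\mathbb F|}+\frac{2n+1}{|\mathbb F|^3}.$$
Since $|G|=2|\mathbb F|^{10}$, this is at most $\eta$ for $|\mathbb F|$ and $m$ polynomial in $n$ and $1/\eta$. ∎

## 7 Conclusions

We have determined what the affine context distance says about bounded copying. At first order, distances obey the product law. At second order they obey the hybrid bound and nothing stronger, and every dyadic function permitted by that bound is observed by some context.

For polynomially many copies, negligible distances stay negligible, by Lemma 1. But the sharper composition principles of statistical distance are lost, even for programs and contexts of polynomial size. In this respect context distance resembles the computational security of interactive protocols, although no computational limit is placed on contexts.

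Three questions remain. Our types grow with the space being embedded, and we do not know whether a fixed number of function arguments suffices. Our parties use primitive booleans to inspect data safely, so the results do not cover the untyped calculus without constants. Finally, Theorem 3 limits what a context learns from one copy. It would be interesting to prescribe exactly what is learnt from each number of copies.
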